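# Sensitivity function and entropy increase rates at the edge of chaos inside periodic windows: the index is set by the chaotic repeller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $z$-logistic maps suggest that each edge of chaos has an index $\alpha=1-q$ for which the averaged generalized entropy grows linearly. We settle this analytically for the logistic cycles 3, 4 and 5, and for every other period-doubling accumulation point above band merging. Let $d$ be the dimension of the chaotic repeller that coexists with the attractor. The entropy increase rate is $0$ for $\alpha<1-d$ and infinite for $\alpha\ge1-d$, for the Tsallis, Abe, Kaniadakis and $\gamma$ entropies alike. Hence no index gives linear growth. At $q=d$ the growth is only slightly faster than linear for cycles 3, 4 and 5. For every real $z>1$ we prove that the growth is exponential for $\alpha>1-d$ and sublinear for $\alpha<\min\{1-d,\alpha_0(z)\}$, with an explicit $\alpha_0(z)>0$.

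*Keywords:* Nonlinear dynamics, non-extensivity, transient chaos

## 1. Introduction

The sensitivity function of a one-dimensional map $f$ is $\xi(t)=|Df^t(x)|$. In a chaotic regime it grows exponentially, and the Boltzmann–Gibbs entropy of an ensemble started in a small cell grows linearly at the same rate [1]. At the edge of chaos this rate vanishes. It has been proposed that a Pesin-like identity $K=\lambda$, between an entropy increase rate and a generalized Lyapunov exponent, survives there if the logarithm is deformed [2].

For initial conditions on the attractor this proposal was studied analytically by Baldovin and Robledo [3]. For averages over the whole phase space the evidence is numerical. Añaños and Tsallis found linear growth at $q\simeq0.36$ for the first period-doubling cascade of the logistic map [4]. Tirnakli and Tsallis found other values for the cascades inside periodic windows [5]. Tonelli et al. [6] extended the tests to the logarithms and entropies

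$$\widetilde{\log}\,\xi=\frac{\xi^\alpha-\xi^{-\beta}}{\alpha+\beta},\qquad S=\sum_i\pi_i\,\widetilde{\log}\frac1{\pi_i}.\tag{1}$$

These include the Tsallis ($\beta=0$), Abe ($\beta=\alpha/(1+\alpha)$), Kaniadakis ($\beta=\alpha$) and $\gamma$ ($\beta=\alpha/2$) cases. Celikoglu and Tirnakli [7] treated several values of $z$ and the cycles 2 to 5. They concluded that each cycle has a proper $\alpha$, common to the four cases, at which $K=\lambda$ is finite and positive.

The closest analytical work concerns the first cascade. Grassberger and Scheunert [8] described a typical orbit as falling through successive levels of the cascade, a picture that we use below. Grassberger [9] criticized the generalized identity and warned that the averages of [4] are hard to estimate, either analytically or numerically.

A window has an ingredient that the first cascade lacks: a chaotic repeller, whose thermodynamic formalism is classical [10,11]. Our aim is to determine the long-time growth at these edges of chaos. The exponential regime is the one this formalism predicts. The main work is to bound the growth inside the cascade from above and below, which shows that the repeller fixes the index and that the linear law of [5,7] is not asymptotic. No simulations are used.

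## 2. The model and the procedure

We consider

$$f(x)=1-a|x|^z,\qquad z>1,\quad 1<a<2,\quad |x|\le1 .$$

We assume that $f$ has positive topological entropy $h$ and lies at the period-doubling accumulation point of a window of period $p$. Thus there is a symmetric restrictive interval $I_0$ of period $p$, and the unimodal map $F=f^p|_{I_0}$ is infinitely renormalizable of doubling type. The cycles 3, 4 and 5 of [7] are of this kind.

The sensitivity is averaged uniformly over the phase space. With

$$M_\alpha(t)=\frac12\int_{-1}^1|Df^t|^\alpha\,dx,$$

we have $\langle\widetilde{\log}\,\xi\rangle=(M_\alpha-M_{-\beta})/(\alpha+\beta)$, and $\lambda=\lim_{t\to\infty}\langle\widetilde{\log}\,\xi\rangle/t$.

For the entropy, we divide $[-1,1]$ into $W$ equal cells and fill one of them uniformly. Let $\pi_i$ be the fraction found in cell $i$ at time $t$. We average $S$ over the initial cell and let $W\to\infty$. Any limit point is denoted by $\langle S\rangle(t)$, and $K=\lim_{t\to\infty}\langle S\rangle/t$. This is the order of limits of [7].

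Throughout, $0<\alpha<1$, $s=1-\alpha$ and $\beta\ge0$. The letters $c,C$ denote positive constants independent of time and of the level in the cascade. We use four known facts.

**(A)** [12] Iterates of $f$ have negative Schwarzian derivative. If a diffeomorphism $\Phi$ has nonpositive Schwarzian derivative, then $|\Phi'|^{-1/2}$ is convex, so $|\Phi'|$ is smallest at an endpoint of any interval. For its inverse $\varphi$, the function $|\varphi'|^{-1/2}$ is concave, so every positive power of $|\varphi'|$ is convex. Moreover, $\varphi$ does not increase the cross-ratio

$$Q=\frac{(y_3-y_1)(y_4-y_2)}{(y_2-y_1)(y_4-y_3)},\qquad y_1<y_2<y_3<y_4 .$$

**(B)** [12] All periodic orbits of $f$ are repelling. Orbit segments that avoid a fixed neighbourhood of $0$ are uniformly expanding, with bounded distortion.

**(C)** [11,13] The points that never enter the interior of $I_0$ form a hyperbolic set $\Lambda$ of measure zero, the repeller. The pressure $P(s)$ of $-s\log|f'|$ on $\Lambda$ is strictly decreasing, with $P(0)=h$. It vanishes at $d=\dim_H\Lambda\in(0,1)$.

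**(D)** For $z=2$ and $z=4$, the renormalizations of $F$, normalized to have the value $1$ at $0$, converge in $C^1$ to the doubling fixed point $g(x)=-g(g(\rho x))/\rho$ [14]. Rigorous enclosures give $\rho=0.399535\ldots$ for $z=2$ and $\rho=0.591609\ldots$ for $z=4$ [15].

## 3. Analytical results and conclusions

### 3.1. Growth of the sensitivity function

Put $\alpha_0(2)=1/2$ and $\alpha_0(4)=0.38$. For other $z$, define $X\in(0,1)$, $\mu_*>1$ and $\alpha_0(z)$ by

$$X^z(1+X+X^2)=1,\qquad \mu_*=\frac{z(1-X)}{1-X^z},\qquad \alpha_0(z)=\frac{3/4}{\max\{1,\ \log_2[X\coth(\tfrac18\log\mu_*)]\}} .$$

For $z=1.75,\ 2.5,\ 3$ this gives $\alpha_0>0.14,\ 0.15,\ 0.16$. Let $\ell+1$ be the number of irreducible classes in the Markov partition of $\Lambda$ constructed in Section 3.2. For cycles 3, 4 and 5, $\ell=0$.

**Theorem 1.** *Let $z>1$.*

*(a) If $\alpha>1-d$, then $P=P(1-\alpha)>0$ and $ce^{Pt}\le M_\alpha(t)\le Ct^\ell e^{Pt}$.*

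*(b) If $\alpha\le1-d$, then $M_\alpha(t)$ is bounded by a power of $t$.*

*(c) If $\alpha<1-d$ and $\alpha<\alpha_0(z)$, then $M_\alpha(t)=o(t)$.*

*For fixed $z$, $d\to1$ as $a\to2$. The second condition in (c) is therefore redundant in all windows close enough to $a=2$.*

**Theorem 2.** *Let $z=2$, and let $a$ exceed the band-merging value $a_M=1.5436\ldots$ Then $d>1/2$, and*

$$M_\alpha(t)\le Ct^{2\alpha}\quad\text{if }\alpha<1-d,$$

$$ct^{1+\alpha/100}\le M_\alpha(t)\le Ct^{1+\ell+2\alpha}\quad\text{if }\alpha=1-d .$$

The proofs split each orbit into its time near the repeller and its time in the window. The second part is measured by

$$V_\alpha(t)=\int_{I_0}|Df^t|^\alpha\,dx .$$

### 3.2. The contribution of the repeller

**Lemma 1.** *With $P=P(s)$,*

$$M_\alpha(t)\le C\sum_{k=0}^t(k+1)^\ell e^{Pk}\,V_\alpha(t-k).\tag{2}$$

*If $P\ge0$, there is a $k_0$ such that*

$$M_\alpha(t)\ge c\sum_{k=k_0}^te^{Pk}\,V_\alpha(t-k).\tag{3}$$

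*Proof.* The points that first enter the interior of $I_0$ at time $k$ form intervals, which we call entry intervals of order $k$. Each such $J$ is mapped by $f^k$ diffeomorphically onto that interior, with bounded distortion. For $t\ge k$, a change of variable gives

$$\int_J|Df^t|^\alpha\asymp|J|^s\,V_\alpha(t-k).\tag{4}$$

The two entry intervals containing $\pm1$ extend beyond $[-1,1]$. We count them whole in (2) and omit them in (3).

Delete from $[-1,1]$ the entry intervals containing $0,f(0),\dots,f^{p-1}(0)$ and $-1$. Finitely many closed intervals $G_i$ remain. Their endpoints form a forward-invariant set, so they are a Markov partition for $\Lambda$. For cycles 3, 4 and 5 the only irreducible class consists of the $p-1$ gaps between the bands.

Fix an irreducible class, of pressure $P'$. By the Ruelle–Perron–Frobenius theorem [13], the sum of $|\cdot|^s$ over its cylinders of length $k$ ending in a given $G_i$ is comparable to $e^{P'k}$. The largest $P'$ is $P$. An itinerary passes through at most $\ell+1$ classes, so the sum over all cylinders of length $k$ is at most $C(k+1)^\ell e^{Pk}$.

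An orbit that leaves $\bigcup G_i$ enters $I_0$ within $p$ steps. Hence, for $k>p$, the entry intervals of order $k$ lie in cylinders of length $k-p$, with boundedly many in each. Likewise, the points that have not entered by time $t$ lie in cylinders of length $t-p$, and they contribute at most $C(t+1)^\ell e^{Pt}$ to $M_\alpha(t)$. Together with (4), this proves (2).

If $P\ge0$, a class of pressure $P$ is not a single repelling orbit. Choose one of its intervals $G_i$ and an entry interval inside it, of order $k_0$. Pulling this interval back along the class gives distinct entry intervals of order $k\ge k_0$ with $\sum|J|^s\ge ce^{Pk}$. Now (4) gives (3). ∎

### 3.3. An upper bound inside the cascade

Let $I_n=[-b_n,b_n]$ be the restrictive interval of $F_n=F^{2^n}$. Measuring $x$ in units of $F_n(0)$ turns $F_n$ into an even map $g_n$ of an interval $[-r_n,r_n]$, with

$$g_n(0)=1,\qquad g_n(1)=-\rho_n,\qquad g_n(r_n)=-r_n .$$

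Let $u_n$ be its positive fixed point and $-\mu_n$ the multiplier there. In these units $I_{n+1}=[-u_n,u_n]$. We have $0<\rho_n<u_n<1$ and

$$g_{n+1}(x)=-\frac{g_n(g_n(\rho_nx))}{\rho_n},\qquad r_{n+1}=\frac{u_n}{\rho_n},\qquad |g_{n+1}'(r_{n+1})|=\mu_n^2 .\tag{5}$$

By (A) and (B),

$$|g_n'|\ge\min\{\mu_n,|g_n'(r_n)|\}>1\quad\text{on }[u_n,r_n].\tag{6}$$

At level $n$, put $x_0=u_n$ and define $x_m>0$ by $g_n(x_m)=-x_{m-1}$. Then $x_1>1$, and $x_m$ increases to $r_n$. The map $g_n^m$ sends each of $\pm J_m=\pm[x_{m-1},x_m]$ diffeomorphically onto $I_{n+1}$. Set

$$\nu_n=\min_{[x_1,r_n]}|g_n'|,\qquad L_n=\max_{[u_n,1]}|g_n'| .$$

We now define families $\mathcal B_n$ of inverse branches $I_n\to I_0$. The family $\mathcal B_0$ contains only the identity. The family $\mathcal B_{n+1}$ consists of the maps $\varphi\circ\chi$ with $\varphi\in\mathcal B_n$, where $\chi$ is one of the following:

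- the inclusion of $I_{n+1}$, to which we assign the digit $m_n=0$;
- the inverse of $F_n^m$ on $J_m$ or on $-J_m$, to which we assign the digit $m_n=m$.

The intervals $\varphi(I_n)$, $\varphi\in\mathcal B_n$, tile $I_0$ up to a countable set. Each $\varphi$ inverts $F^{T_n}$, where $T_n=\sum_{k<n}m_k2^k$. By (6), $|\varphi'|\le1$.

**Lemma 2.** *Let $y\in I_n$ and $1\le j\le2^n$, and write $2^n-j=\sum_{l<n}\varepsilon_l2^l$ in binary. Then*

$$1\le|DF^{2^n-j}(F^jy)|\le\prod_{l<n}L_l^{\varepsilon_l}.$$

*Consequently, $F^j$ is monotone on each half of $I_n$, and $|F^j(I_n)|\le|I_n|$.*

*Proof.* Apply $F_0^{\varepsilon_0},F_1^{\varepsilon_1},\dots$ to $F^jy$ in this order. When $F_l$ is applied, the time elapsed since $y$ is an odd multiple of $2^l$. The point therefore lies in $F_l(I_{l+1})$, which is $[u_l,1]$ in the units of level $l$. There $1<|g_l'|\le L_l$. The consequence follows because $F^{2^n-j}\circ F^j=F_n$ is a unimodal self-map of $I_n$. ∎

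**Lemma 3.** *Let $\Theta_n=(1+\mu_n^{-s})/(1-\nu_n^{-s})$. Then $V_\alpha(t)\le Ct^\sigma$ for $t\ge1$, for every $\sigma>0$ such that*

$$2^\sigma>\limsup\rho_n\cdot\limsup\Theta_n .$$

*Proof.* For $\varphi\in\mathcal B_n$ put $D_\varphi(y)=|\varphi'(y)|^s+|\varphi'(-y)|^s$. This function is even and convex, so it is largest at $b_n$. Let

$$B_n=\sum_{\varphi\in\mathcal B_n}D_\varphi(b_n).$$

The inverse branches onto $\pm J_m$ are $\pm\chi_m$. At the two endpoints of $I_{n+1}$, $|\chi_m'|$ equals

$$\prod_{i=1}^m|g_n'(x_i)|^{-1}\le\nu_n^{-m}\qquad\text{and}\qquad\prod_{i=0}^{m-1}|g_n'(x_i)|^{-1}\le\mu_n^{-1}\nu_n^{-(m-1)} .$$

Therefore

$$B_{n+1}\le B_n\Big[1+\sum_{m\ge1}\big(\nu_n^{-ms}+\mu_n^{-s}\nu_n^{-(m-1)s}\big)\Big]=\Theta_nB_n .\tag{7}$$

Since $f'$ is bounded, it suffices to estimate $\int_{I_0}|DF^t|^\alpha$. Let $2^n\le t<2^{n+1}$. Classify the points of $I_0$ by the largest $k\le n$ with $T_k\le t$, and by their branch $\varphi\in\mathcal B_k$. For a fixed pair $(k,\varphi)$, write $t-T_k=\omega2^k+j$ with $0\le j<2^k$. The points of this class lie in $\varphi(A)$, where $A\subset I_k$ is as follows.

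- If $k<n$, then $m_k>\omega$, and we take $A=\pm[x_\omega,r_k]$. The map $F_k^\omega$ sends each of these two intervals monotonically into one half of $I_k$.
- If $k=n$, then $\omega\le1$, and we take $A=I_n$.

By Lemma 2, in both cases $\int_A|DF^{t-T_k}|\le4|I_k|$. Hölder's inequality gives

$$\int_{\varphi(A)}|DF^t|^\alpha=\int_A|\varphi'|^s\,|DF^{t-T_k}|^\alpha\le4|I_k|\,D_\varphi(b_k).$$

Summing over the classes, $\int_{I_0}|DF^t|^\alpha\le4\sum_{k\le n}|I_k|B_k$. Finally, $|I_k|\le2|F_{k-1}(0)|=C\prod_{i<k-1}\rho_i$ for $k\ge1$. With (7), this proves the lemma. ∎

### 3.4. Geometry of the cascade

As in Epstein's work on the fixed point [16], we estimate the inverse function. All decimal bounds below come from substitution in the displayed formulas.

**Lemma 4.** *(a) For every $z>1$, with $X$ and $\mu_*$ given by the formulas of Section 3.1,*

$$\limsup\rho_n\le X,\qquad\liminf\min\{\mu_n,\nu_n\}\ge\mu_* .$$

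*(b) For $z=2$, the limits as $n\to\infty$ satisfy*

$$\mu>1.578,\qquad\nu>1.578^2>2.49,\qquad x_1/r<0.774,\qquad L<2.52 .$$

*(c) For $z=4$, the limits satisfy $\mu>1.726$ and $\nu>1.726^2$.*

*Proof.* Let $\psi_n$ be the positive inverse branch of $g_n$, and put $U_n=\psi_n^z$. The function $U_n$ is composed of affine maps and inverse branches of $f$, so it does not increase cross-ratios. It maps $-\rho_n,u_n,1$ to $1,u_n^z,0$.

Apply this to $(-\rho,y_2,y_3,1)$ and let $y_2,y_3\to u$, omitting the index $n$. Using $|U'(u)|=zu^{z-1}/\mu$, we obtain

$$\mu\ge\frac{z(1-u)}{1-u^z}\cdot\frac{u+\rho}{u(1+\rho)}.\tag{8}$$

Both factors exceed $1$ and decrease with $u$.

To bound $u$, we extend $U_n$ beyond $1$. Equation (5) gives

$$U_{n+1}(y)=\rho_n^{-z}U_n\big(\psi_n(-\rho_ny)\big),\qquad\psi_{n+1}(y)=\rho_n^{-1}\psi_n\big(\psi_n(-\rho_ny)\big).$$

The second formula extends $\psi_{n+1}$ to $(-1/\rho_n,1)$, with values in $(0,1/\rho_n)$. The function $U_0$ extends to $[-r_0,r_0]$, because $f^{p-1}$ maps the entry interval containing $1$ diffeomorphically onto the interior of $I_0$. The first formula then extends $U_1$ up to $1/\rho_0$. By induction it extends $U_n$, $n\ge2$, up to $1/\kappa$, where $\kappa=\rho_{n-1}\rho_{n-2}$.

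Now use the points $(-\rho,u,1,y_4)$ with $y_4\to1/\kappa$. The image cross-ratio is at least $1/(1-u^z)$, and this gives

$$u^z\le\frac{(1-u)(1+\kappa\rho)}{(1+\rho)(1-\kappa u)}.\tag{9}$$

(a) Since $\rho_n<u_n$, inequality (9) implies

$$u_n^z(1-u_nu_{n-1}u_{n-2})\le1-u_n .$$

If $u_n\ge\max\{u_{n-1},u_{n-2}\}$, this forces $u_n^z(1+u_n+u_n^2)\le1$, that is, $u_n\le X$. Hence $\sup u_n<1$. Taking the upper limit in the same inequality gives $\limsup u_n\le X$. The claim follows from (8), (5) and (6).

For (b) and (c), the cross-ratio inequalities pass to the limit $g$ of (D). Differentiating the fixed-point equation and letting $x\to0$ gives $|g'(1)|=\rho^{1-z}$. By (A) and (5),

$$|g'|\ge\min\{\rho^{1-z},\mu^2\}\quad\text{on }[1,r].\tag{10}$$

(c) With $\kappa=\rho^2$, inequality (9) gives $u<0.727$. Then (8) gives $\mu>1.726$, and (10) gives the bound on $\nu$.

(b) Put $v=g(\rho)$. The fixed-point equation gives $g(v)=\rho^2$. So $U$ maps $-\rho<\rho^2<u<v<1$ to $1,v^2,u^2,\rho^2,0$. Define the increasing function

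$$\Psi(u)=\frac{u^2(u+\rho)}{(1-u)^2(1+u)} .$$

We apply the cross-ratio inequality three times.

- The points $(-\rho,\rho^2,v,1)$ give $v^2\le\rho(1+\rho)v+\rho^2$. Hence $v<0.768$.
- The points $(-\rho,u,v,1)$ give $\Psi(u)\le\rho^2(v+\rho)/[(1-\rho^2)(1-v)]<0.957$. Since $\Psi(0.556)>0.962$, we have $u<0.556$.
- The points $(-\rho,y_2,u,1)$, with $y_2\to-\rho$ and $|U'(-\rho)|=2\rho$, give $\Psi(u)\ge1/[2\rho(1+\rho)]>0.894$. Since $\Psi(0.547)<0.893$, we have $u>0.547$.

Now (8) gives $\mu>1.578$, and (10) gives the bound on $\nu$. From $g(1)=-\rho$, $g(x_1)=-u$ and (10), we get $x_1\le1+(u-\rho)/2.49$. Since $r=u/\rho>1.369$ and $u>0.547$, it follows that $x_1/r<0.774$.

Finally, $w=|g'|^{-1/2}$ is convex on $[u,r]$, with $w(1)=\sqrt\rho>0.63208$ and $w(r)=1/\mu<0.63372$. For $u\le x\le1$,

$$w(x)\ge w(1)-\frac{1-x}{r-1}\,[w(r)-w(1)]>0.63208-\frac{0.453}{0.369}\times0.00164>0.63 .$$

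Hence $L<2.52$. ∎

Lemmas 3 and 4(a) show that $V_\alpha$ grows at most polynomially for every $\alpha<1$. For $\alpha=3/4$ they allow any $\sigma>0$ with $2^\sigma>X\coth(\frac18\log\mu_*)$.

For $\alpha=1/2$ and $z=2,4$, parts (b) and (c) give respectively

$$\rho\Theta<\frac{\rho}{1-1.578^{-1/2}}<1.96,\qquad\rho\Theta<\frac{\rho}{1-1.726^{-1/2}}<2^{1.31}.$$

Hölder's inequality gives $V_\alpha\le CV_\theta^{\alpha/\theta}$ for $\alpha\le\theta$. Taking $\theta=3/4$ or $1/2$, we conclude that

$$V_\alpha(t)=o(t)\quad\text{for }\alpha<\alpha_0(z),\qquad\quad V_\alpha(t)\le Ct^{2\alpha}\quad\text{for }z=2,\ \alpha\le\tfrac12 .\tag{11}$$

### 3.5. A lower bound inside the cascade

**Lemma 5.** *For $z=2$ and $\tau\ge1$, $\ \sum_{t\le\tau}V_\alpha(t)\ge c\,\tau^{1+\alpha/100}$.*

*Proof.* Choose $x$ uniformly in $I_0$, and condition on its branch $\varphi\in\mathcal B_k$. The point $y=\varphi^{-1}(x)$ has density proportional to $|\varphi'|$, which is convex. So $|y|$ has a nondecreasing density. The events $m_k\ge1$ and $m_k\ge2$ therefore have conditional probabilities at least $1-u_k/r_k$ and $1-x_1/r_k$. For large $k$ these exceed $0.6$ and $0.226$.

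Put

$$\Sigma_n=\sum_{k<n}\big(0.456\cdot\mathbf 1_{m_k\ge1}+0.912\cdot\mathbf 1_{m_k\ge2}\big).$$

Since $\log1.578>0.456$ and $\log2.49>0.912$, Lemma 4(b) gives $|DF^{T_n}(x)|\ge ce^{\Sigma_n}$. The mean of $\Sigma_n$ is at least $0.479n-C$, and $\Sigma_n\le1.368n$. Hence, for large $n$, the event $\Sigma_n\ge0.475n$ has probability at least $0.004$.

Next let $\nu_*=\inf_k\min\{\mu_k,\nu_k\}>1$. The set $\pm[x_\omega,r_k]$ has length at most $\nu_*^{-\omega}|I_k|$. Using $|\varphi'|\le|\varphi'|^s$ and (7), we obtain

$$\operatorname{Prob}(m_k>\omega)\le B_k\,\nu_*^{-\omega}\le C^{k+1}\nu_*^{-\omega}.$$

For a large constant $R$, it follows that $T_n\le Rn2^n$ with probability tending to $1$.

Both events are determined by the branch in $\mathcal B_n$. Given that branch, $m_n\ge1$ has probability above $0.6$. So there is a set $\mathcal G_n\subset I_0$ of measure at least $c$ on which

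$$\Sigma_n\ge0.475n,\qquad T_n\le Rn2^n,\qquad m_n\ge1 .$$

Take $x\in\mathcal G_n$ and $y=F^{T_n}x$. By (6), $|F_n'(y)|\ge1$. Lemma 2 then gives $|DF^j(y)|\ge\prod_lL_l^{-\varepsilon_l}$ for $1\le j\le2^n$. As $j$ varies, $(\varepsilon_l)$ runs through all binary words. Thus

$$\sum_{j=1}^{2^n}|DF^{T_n+j}(x)|^\alpha\ge ce^{0.475\alpha n}\prod_{l<n}(1+L_l^{-\alpha})\ge ce^{0.475\alpha n}\,2^n\prod_{l<n}L_l^{-\alpha/2}\ge c\,2^ne^{0.012\alpha n},$$

because $\frac12\log2.52<0.463$.

Integrate over $\mathcal G_n$, taking the largest $n$ with $p(Rn+1)2^n\le\tau$. Then $2^n\ge c\tau/\log\tau$. Since $0.012/\log2>0.017$,

$$\sum_{t\le\tau}V_\alpha(t)\ge c\,(\tau/\log\tau)^{1+0.017\alpha}$$

for large $\tau$, which proves the lemma. ∎

### 3.6. Proofs of the theorems

*Proof of Theorem 1.* By (C), $P(1-\alpha)$ has the sign of $\alpha-(1-d)$.

If $P>0$, the term $k=t$ of (3) gives the lower bound in (a). The upper bound follows from (2), since $\sum_je^{-Pj}V_\alpha(j)$ converges. If $P\le0$, (2) gives (b). If $P<0$, it gives

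$$M_\alpha(t)\le C\max_{j\le t}V_\alpha(j),\tag{12}$$

and (c) follows from (11).

For the last assertion, consider $a=2$. The first return map to the symmetric interval bounded by the positive fixed point has full branches covering almost all of it. They have bounded distortion, because the critical orbit is $\{1,-1\}$ [12]. Finite families of branches therefore generate hyperbolic Cantor sets of dimension arbitrarily close to $1$. Each such set persists for $a$ near $2$, with continuously varying dimension.

The orbits of this set stay away from $0$, while $|I_n|\to0$. So those that enter $I_0$ must land on the boundary of some $I_n$, and they are countable. The rest of the set lies in $\Lambda$, which proves $d\to1$. ∎

*Proof of Theorem 2.* For $z=2$ and $0<|x|<1$,

$$|f'(x)|^2\,\frac{1-x^2}{1-f(x)^2}=\frac{4a(1-x^2)}{2-ax^2}\le2a .$$

Since $\Lambda$ is a compact subset of $(-1,1)$, every invariant measure on it has Lyapunov exponent at most $\frac12\log2a$. The variational principle gives $0=P(d)\ge h-\frac d2\log2a$, that is,

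$$d\ge\frac{2h}{\log2a}.\tag{13}$$

For $a>a_M$ the map $f^2$ has a two-branch horseshoe, so $h\ge\frac12\log2$. As $a<2$, it follows that $d>1/2$.

Thus $\alpha\le1-d$ implies $\alpha<1/2$. The upper bounds follow from (11), combined with (12) or with (2) at $P=0$. The lower bound follows from (3) at $P=0$ and Lemma 5. ∎

### 3.7. Entropy increase rates

The following elementary comparison makes precise the box-counting picture of [6].

**Lemma 6.** *For every $t$, $\ M_\alpha(t)-1\le(\alpha+\beta)\langle S\rangle(t)\le M_\alpha(t)+2$.*

*Proof.* Let $\xi_-$ and $\xi_+$ be the minimum and maximum of $|Df^t|$ on the initial cell. Its image meets at most $\xi_++2$ cells. If $\xi_->0$, then $f^t$ is monotone on the cell and every $\pi_i\le1/\xi_-$. Hence

$$\xi_-^\alpha\le\sum_i\pi_i^{1-\alpha}\le(\xi_++2)^\alpha\le\xi_+^\alpha+2,\qquad0\le\sum_i\pi_i^{1+\beta}\le1 .$$

The cell averages of $\xi_\pm^\alpha$ are Riemann sums for $M_\alpha(t)$. ∎

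**Corollary.** *Let $0<\alpha<1$ and $\beta\ge0$.*

*(a) For $z=2$, at every period-doubling accumulation point with $a>a_M$,*

$$K=\begin{cases}0,&\alpha<1-d,\\ \infty,&\alpha\ge1-d.\end{cases}$$

*(b) For every $z>1$, an index $\alpha<\alpha_0(z)$ with $0<K<\infty$ must equal $1-d$.*

*(c) In the Tsallis case, $\langle S\rangle-\langle\widetilde{\log}\,\xi\rangle$ is bounded in time, so (a) and (b) also hold for $\lambda$.*

This is immediate from Lemma 6 and the two theorems.

When $\beta>0$ the sensitivity meets a further obstruction. Since $\xi(t)\le C_t|x|^{z-1}$, we have $\langle\widetilde{\log}\,\xi\rangle=-\infty$ for all $t\ge1$ as soon as $\beta(z-1)\ge1$. This accounts for the Kaniadakis entries left blank in [7], where the fluctuations were traced to small values of $\xi$.

### 3.8. Conclusions

The table compares the bound (13) with the Tsallis values reported in [7] for $z=2$.

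| cycle | $a$ | $h$ | $d$ is at least | $\alpha$ in [7] | $\lambda$ in [7] |
|---|---|---|---|---|---|
| 3 | 1.77981… | 0.481 | 0.75 | 0.12 | 0.49 |
| 4 | 1.94217… | 0.609 | 0.89 | 0.02 | 0.57 |
| 5 | 1.63101… | 0.414 | 0.70 | 0.07 | 0.42 |

For these cycles, Theorem 2 places the growth at $\alpha=1-d$ between $t$ and $t^{1+2\alpha}$. When $\alpha$ is small, a short simulation will hardly distinguish this from a straight line.

The reported slopes also have a natural reading, which is heuristic and is not used above. If the slow growth of $V_\alpha$ is ignored, the slope at $\alpha=1-d$ is roughly the escape rate from $\Lambda$ divided by $1-d$. By the Kantz–Grassberger relation [10], this is the ordinary Lyapunov exponent of the repeller. The reported $\lambda$ are indeed close to $h$.

We have thus shown the following.

(i) For the logistic map, at every period-doubling accumulation point above band merging, no index $0<\alpha<1$ gives a finite nonzero entropy increase rate for any entropy (1). The rate jumps from $0$ to $\infty$ exactly at $q=d$.

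(ii) For every $z>1$, the value $q=d$ separates polynomial from exponential growth, and it is the only possible linear index with $\alpha<\alpha_0(z)$. The $\alpha$ reported in [7] lies below $\alpha_0(z)$ for twelve of the fifteen pairs of $z$ and cycle with cycle 3, 4 or 5.

For $z\ne2$ we have not decided whether the growth is linear at $\alpha=1-d$, or in the range $\alpha_0(z)\le\alpha<1-d$ when that range is nonempty. Cycle 2 has no chaotic repeller and lies outside the scope of the theorems.
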